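\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{conv}[subsubsection]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[Uniform stationary phase]{Uniform stationary phase and level set estimates under a lower bound on the Hessian determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how much decay an oscillatory integral in $n$ variables must have if the Hessian determinant of its phase is at least $L$ in absolute value throughout a cube. For phases with bounded derivatives we prove the bound $CL^{-3/4}\lambda^{-n/2}$, improving the factor $L^{-1}$ of Alazard--Burq--Zuily and Lee--Oh and removing their injectivity hypothesis. We show that $3/4$ is the least exponent that works in all dimensions. The exponent $1/2$ suggested by the stationary phase formula is correct, up to $\eps$, for $n=2$, and is false for every $n\ge3$.

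For polynomial phases of bounded degree, with no bound on the coefficients, we prove the uniform decay rate $\lambda^{-1}$ (with a logarithm if $n=2$), improving Gressman's rate $\lambda^{-n/(n+1)}$. In no dimension does a higher power hold for all degrees, even for smooth amplitudes. We also obtain the sharp sublevel set estimate for such polynomials.
\end{abstract}

\maketitle

\section{Introduction}

We start by describing the problem and our answers to it in loose terms, leaving the exact formulations to section 2.

Van der Corput's lemma says that if $|\Phi''|\ge L$ on an interval, then the integral of $e^{i\lambda\Phi}$ over that interval is at most $C(L\lambda)^{-1/2}$, with $C$ absolute. In $n$ variables the part of $\Phi''$ is played by the determinant of the Hessian matrix $H_\Phi$. Indeed, if $\Phi$ is fixed and $\lambda\to\infty$, a nondegenerate critical point contributes a term of size $|\det H_\Phi|^{-1/2}\lambda^{-n/2}$. One might therefore hope that
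\begin{equation}\label{hope}
\Big|\int e^{i\lambda\Phi(x)}a(x)\,dx\Big|\le C\,L^{-1/2}\lambda^{-n/2}
\end{equation}
whenever $|\det H_\Phi|\ge L$ on a cube containing the support of the smooth amplitude $a$, with a constant that is uniform in $\lambda$, $L$ and $\Phi$. Finding the right uniform substitutes for van der Corput's lemma in several variables is a well-known problem (see \cite{CCW}, \cite{CW}). Some restriction on $\Phi$ is unavoidable. As Gressman observed in \cite{G2}, the functions $N^{-1}e^{x}\sin Ny$ tend uniformly to zero on the unit square while their Hessian determinant does not depend on $N$. There are two customary restrictions: one bounds finitely many derivatives of $\Phi$, or else one takes $\Phi$ to be a polynomial and bounds only its degree. We treat both.

For phases with bounded derivatives, Alazard, Burq and Zuily \cite{ABZ} proved \eqref{hope} with $L^{-1}$ in place of $L^{-1/2}$, provided that $\nabla\Phi$ is injective. Lee and Oh \cite{LO} gave another proof, which needs about half as many derivatives. Without injectivity these methods give $L^{-(n+1)}$ (see \cite[Remark 1]{LO}). As far as we are aware, it was not known for any $n\ge2$ whether the exponent $1$ could be lowered, or whether \eqref{hope} itself could fail. (Gressman \cite{G3} showed that cutting a degenerate phase off to the region where its Hessian determinant is large need not restore the nondegenerate estimate. There, however, the amplitude becomes singular as $L\to0$.) We prove that the infimum $\gamma_n$ of the valid exponents satisfies
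$$
\frac34-\frac1{2n}\ \le\ \gamma_n\ \le\ \frac34-\frac1{8n-12}\qquad(n\ge2),
$$
with no injectivity assumed. So $L^{-3/4}$ works in every dimension and no smaller power does, $\gamma_2=1/2$, and \eqref{hope} is false as soon as $n\ge3$. We do not find the exact value of $\gamma_n$ for $n\ge 3$, and we use many more derivatives than \cite{LO}.

Now let $P$ be a polynomial of bounded degree with $|\det H_P|\ge1$. Gressman \cite[Theorems 1 and 2]{G2} proved that the sets $\{|P-c|\le\delta\}$ have measure $O(\delta^{n/(n+1)})$ and that the oscillatory integral is $O(\lambda^{-n/(n+1)})$. His results apply also to Pfaffian functions, and use the hypothesis on the determinant only on the set being measured or integrated over. Sharp sublevel set bounds are known under convexity, or under two-sided bounds on the eigenvalues of the Hessian (\cite{Ca}, \cite{CY}). We show that when $|\det H_P|\ge1$ on a whole cube, the exponent $n/(n+1)$ improves to $1$, with a logarithmic factor if $n=2$. For sublevel sets this is obviously the limit. Less obviously, it is the limit for oscillatory integrals too: however large $n$ may be, no rate $\lambda^{-1-\eps}$ holds for all degrees, let alone $\lambda^{-n/2}$.

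All our counterexamples come from the phase $g^3/3+\delta^2g$, where $g$ is a suitable function, homogeneous of degree zero. This phase has no real critical point, but near the hypersurface $g=0$ it produces an Airy integral. One would expect its Hessian determinant to change sign there, and homogeneity is what prevents this.

For the polynomial upper bound we slide a piece of a level set along a coordinate direction until the first or second derivative in that direction vanishes, or a face of the cube is reached, and we use the hypothesis on the determinant at the place where we stop. For the exponent $3/4$ we localize at the scale $\lambda^{-1/3}$, on which the phase is essentially quadratic. This should be compared with the localization in \cite{LO} at the scale $\lambda^{-1/2}$, on which the phase is essentially linear; for other uniform estimates governed by third derivatives see \cite{G1}. We also rely on the stationary set theorem of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}, on the method of integrating Jacobians of maps of bounded multiplicity as in \cite{G2}, and on Yomdin's device \cite{Y} of transferring algebraic bounds to smooth functions by Taylor approximation on small cubes.

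\section{Precise statements}

\subsection{Level sets of polynomials}

\begin{conv}
Throughout, $n\ge2$, $Q=[-2,2]^n$ and $Q_0=[-1,1]^n$. Phases are real valued. We write $H_\Phi$ for the Hessian matrix of $\Phi$, $|E|$ for the Lebesgue measure of $E$, and $\|f\|_{C^N}$ for the supremum of the absolute values of the partial derivatives of $f$ of order at most $N$. The notation $A\lesssim B$, or $A=O(B)$, means $|A|\le CB$, where $C$ depends only on $n$ and on the parameters $D$ and $\eps$ when these are present. We write $A\approx B$ if $A\lesssim B\lesssim A$.
\end{conv}

\begin{thm}[The level set theorem]\label{level}
Let $P$ be a polynomial of degree at most $D$ with $|\det H_P|\ge\Delta>0$ on $Q$. Then for all $c\in\R$ and $M>0$, the $(n-1)$-dimensional area of the set
$$\{x\in Q: P(x)=c,\ 0<|\nabla P(x)|\le M\}$$
is $O(M^{n/2}\Delta^{-1/2})$.
\end{thm}

We prove \ref{level} in section 4.

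\subsection{Stationary phase for polynomials}

Our second basic estimate takes the size of the coefficients into account. The large parameter is absorbed into the phase.

\begin{thm}[The polynomial stationary phase theorem]\label{psp}
Let $\eps>0$ and $\Lambda\ge2$. Let $P$ be a polynomial of degree at most $D$ whose coefficients are at most $\Lambda$ in absolute value, and suppose that $|\det H_P|\ge\Delta>0$ on $Q$. Then for every $a\in C^{3n}(\R^n)$ supported in $Q_0$,
$$
\Big|\int e^{iP}a\Big|\lesssim\Lambda^{\eps}\,\Delta^{-1/2}\Big(\frac{\Lambda^n}{\Delta}\Big)^{\frac{n-2}{4n-6}}\|a\|_{C^{3n}} .
$$
\end{thm}

Section 5 contains the proof, which makes use of \ref{level}.

\subsection{The best exponents}

We come to the results announced in section 1, beginning with those on polynomials with unrestricted coefficients.

\begin{thm}\label{vdc}
Let $P$ be a polynomial of degree at most $D$ with $|\det H_P|\ge1$ on $Q$. If $n\ge3$, then for all $c\in\R$, $0<\delta\le1/2$, $\lambda\ge2$ and $a\in C^n(Q)$,
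$$
|\{x\in Q:|P(x)-c|\le\delta\}|\lesssim\delta,\qquad
\Big|\int_Qe^{i\lambda P}a\Big|\lesssim\lambda^{-1}\|a\|_{C^n}.
$$
If $n=2$ the same holds with the additional factors $\log(1/\delta)$ and $\log\lambda$ respectively.
\end{thm}

A regular level set shows that the first bound cannot be improved. For $n=2$ the logarithm in it is needed for $P=x_1x_2$. The exponent in the second bound is optimal in the following sense.

\begin{prop}\label{polyex}
Let $a\ge0$ be a smooth function supported in $Q_0$ with $a(0)>0$, and let $k\ge5$ be an integer. There is a constant $c>0$ such that for every sufficiently large $\lambda$ there is a polynomial $P$ of degree at most $3k$ with $|\det H_P|\ge1$ on $Q$ and
$$\Big|\int e^{i\lambda P}a\Big|\ge c\,\lambda^{-1-1/(k-4)}.$$
\end{prop}

We turn to smooth phases.

\begin{defn}\label{adm}
A number $\gamma$ is \emph{admissible} in dimension $n$ if there are $N$ and $C$ such that
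$$\Big|\int e^{i\lambda\Phi}a\Big|\le C\,L^{-\gamma}\lambda^{-n/2}$$
for all $\lambda,L>0$, all $\Phi\in C^N(Q)$ with $\|\Phi\|_{C^N}\le1$ and $|\det H_\Phi|\ge L$ on $Q$, and all $a$ supported in $Q_0$ with $\|a\|_{C^N}\le1$. We denote the infimum of the admissible numbers by $\gamma_n$.
\end{defn}

Since necessarily $L\lesssim1$, every number greater than $\gamma_n$ is admissible.

\begin{thm}\label{main}
For every $n\ge2$,
$$\frac34-\frac1{2n}\le\gamma_n\le\frac34-\frac1{8n-12}.$$
The lower bound remains true if one allows only phases with injective gradient. In particular, $3/4$ is the least number that is admissible in every dimension.
\end{thm}

On dividing $\Phi$ by its norm we see that, for some $N=N(n)$ and without any normalization,
$$\Big|\int e^{i\lambda\Phi}a\Big|\le C_n\,\|\Phi\|_{C^N}^{n/4}\,\|a\|_{C^N}\,L^{-3/4}\lambda^{-n/2}.$$

In section 3 we establish \ref{vdc}, \ref{polyex} and \ref{main}, taking \ref{level} and \ref{psp} for granted.

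\section{Proofs of the results on best exponents}

\subsection{Some semialgebraic preliminaries}

We say that a semialgebraic set or function has \emph{bounded complexity} if it is defined over the ordered field $\R$ by a first order formula of length $O(1)$, in which arbitrary real numbers may occur as parameters. We use the following standard facts freely (see \cite{vdD}). A set of bounded complexity has $O(1)$ connected components, and differs from its interior by a null set. A function of bounded complexity on a subset of $\R^m$ is $C^2$ on an open subset of full measure and of bounded complexity, and its derivatives have bounded complexity. Finally, a projection of a set of bounded complexity has a section of bounded complexity. Null sets will be ignored.

If $f:U\subset\R^m\to\R^m$ has bounded complexity, then each point has $O(1)$ preimages at which $\det Df\ne0$, because these are isolated. Hence, for measurable $w\ge0$,
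\begin{equation}\label{area}
\int_U(w\circ f)\,|\det Df|\lesssim\int_{f(U)}w .
\end{equation}
The next two lemmas follow the argument of \cite{G2}. In both, $1\le m\le n$ and $U\subset[-2,2]^m$ has bounded complexity.

\begin{lem}\label{minors}
Let $f_1,\ldots,f_k$, where $k\le m$, be functions of bounded complexity on $U$ with $|f_i|\le M_i$. Then the absolute value of each $k\times k$ minor of their Jacobian matrix has integral $O(M_1\cdots M_k)$ over $U$.
\end{lem}

\begin{proof}
Complete the $f_i$ by the $m-k$ coordinates not involved in the minor, and apply \eqref{area} with $w=1$.
\end{proof}

\begin{lem}\label{gress}
Let $\psi$ be a function of bounded complexity on $U$ with $|\det H_\psi|\ge\Delta>0$. Then
$$|\{|\nabla\psi|\le M\}|\lesssim M^m/\Delta,\qquad|\{|\psi-c|\le\delta\}|\lesssim(\delta^m/\Delta)^{1/(m+1)}.$$
\end{lem}

\begin{proof}
The first bound is \ref{minors} for the components of $\nabla\psi$. By \ref{minors} for $\psi-c$ we have
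\begin{equation}\label{steep}
|\{|\psi-c|\le\delta,\ |\nabla\psi|>M\}|\lesssim\delta/M .
\end{equation}
Add the two bounds with $M=(\delta\Delta)^{1/(m+1)}$.
\end{proof}

The stationary set theorem \cite[Theorem 1.1]{BGZZ} states that if $\phi$ is a bounded function of bounded complexity on a fixed cube, then the integral of $e^{i\phi}$ over the cube is $O(\sup_c|\{|\phi-c|\le1\}|)$. We need it in the following form.

\begin{lem}\label{stat}
Let $E\subset Q$, $\phi:E\to\R$ and $w:E\to\mathbb C$ have bounded complexity, with $\phi$ bounded and $|w|\le1$. Then for $a\in C^n(Q)$,
$$\Big|\int_Ee^{i\phi}\,w\,a\Big|\lesssim\|a\|_{C^n}\,\sup_c|\{x\in E:|\phi(x)-c|\le1\}|.$$
\end{lem}

\begin{proof}
If $w=a=1$, extend $\phi$ to $Q\setminus E$ as $Tx_1$, apply the theorem just quoted, and let $T\to\infty$. In general, the layer cake formula for the real and imaginary parts writes $w$ as a superposition, of total mass $O(1)$, of indicator functions of sets of bounded complexity. The fundamental theorem of calculus, used in each variable, writes $a$ as a superposition, of total mass $O(\|a\|_{C^n})$, of indicator functions of boxes. Now apply the first case to the resulting subsets of $E$.
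\end{proof}

\subsection{Proof of \ref{vdc}}

Under the hypotheses of \ref{level}, the coarea formula gives
\begin{equation}\label{shell}
|\{x\in Q:|P-c|\le\delta,\ M/2<|\nabla P|\le M\}|\lesssim\delta\,M^{n/2-1}\Delta^{-1/2}.
\end{equation}
Take $\Delta=1$. The part of $\{|P-c|\le\delta\}$ where $|\nabla P|>1$ has measure $O(\delta)$ by \eqref{steep}. So has the part where $|\nabla P|\le\delta$, by \ref{gress}. For the rest we sum \eqref{shell} over the dyadic $M\in[\delta,1]$. This gives $O(\delta)$ if $n\ge3$ and $O(\delta\log(1/\delta))$ if $n=2$. The bound for the integral follows from \ref{stat} with $\phi=\lambda P$. \qed

\subsection{Proof of the upper bound in \ref{main}}

Put
$$\beta=\frac12+\frac{n-2}{4n-6}=\frac34-\frac1{8n-12}.$$
Fix $0<\eps<1$ and let $N$ be the least integer with $(N-2)\eps\ge6n+13$. Let $\Phi,a,L,\lambda$ be as in \ref{adm}, and write $I$ for the integral. We show that
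$$|I|\lesssim L^{-\beta-(2n+12)\eps}\lambda^{-n/2}.$$
We may assume that $\lambda\ge2$. Since $L$ is only a lower bound, we may also assume that it is smaller than any given constant depending on $n$ and $\eps$.

Put $\eta=L^\eps$. Let $x_\nu$ run over the $O(\eta^{-n})$ points of $\eta\Z^n$ for which $x_\nu+\eta Q_0$ meets $[-3/2,3/2]^n$. The cubes $x_\nu+\eta Q$ lie in $Q$. Let $T_\nu$ be the Taylor polynomial of $\Phi$ at $x_\nu$ of degree $N-1$. Then
\begin{equation}\label{taylor}
\|\Phi-T_\nu\|_{C^2(x_\nu+\eta Q)}\lesssim\eta^{N-2}\le L^{6n+13},
\end{equation}
and so $|\det H_{T_\nu}|\ge L/2$ on $x_\nu+\eta Q$.

\medskip
\noindent\emph{The case $\lambda\le L^{-12}$.}
Split $a$ by a partition of unity $\chi((x-x_\nu)/\eta)$, where $\chi$ is a fixed smooth function supported in $Q_0$. In the $\nu$th piece replace $\Phi$ by $T_\nu$. By \eqref{taylor} the total error is $O(\lambda L^{6n+13})=O(\lambda^{-n/2})$. Substitute $x=x_\nu+\eta v$ and apply \ref{psp} to $P(v)=\lambda T_\nu(x_\nu+\eta v)$, with $\Lambda=\lambda$ and $\Delta=\lambda^n\eta^{2n}L/2$. The Jacobian $\eta^n$ compensates for the number of pieces, so
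$$|I|\lesssim\lambda^{\eps}\lambda^{-n/2}(\eta^{2n}L)^{-\beta}\le\lambda^{-n/2}L^{-\beta-(2n+12)\eps}.$$

\medskip
\noindent\emph{The case $\lambda>L^{-12}$.}
We have $\|H_\Phi^{-1}\|\lesssim1/L$, and the third derivatives of $\Phi$ are bounded. So, for a small constant $c$ and for $x\in[-3/2,3/2]^n$, the map $y\mapsto y-H_\Phi(x)^{-1}\nabla\Phi(y)$ has Lipschitz constant at most $1/2$ on the ball of radius $cL$ about $x$. This has two consequences. The critical points $p_j$ of $\Phi$ in $[-3/2,3/2]^n$ are $cL$-separated. Also, if $|\nabla\Phi(x)|$ is less than a small multiple of $L^2$, there is a critical point within $O(|\nabla\Phi(x)|/L)$ of $x$.

The same reasoning applies to $T_\nu$. By \eqref{taylor}, each $p_j$ in $x_\nu+\eta Q_0$ is therefore within $L^2$ of a nondegenerate critical point of $T_\nu$, and different $p_j$ give different such points. By B\'ezout's theorem there are $O(\eta^{-n})$ points $p_j$ in all.

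Put $\rho=\lambda^{-1/3}\le L^4$. Let $\chi_0$ be a smooth function equal to $1$ on the unit ball and supported in the ball of radius $2$, and put $a_j(x)=a(x)\chi_0((x-p_j)/\rho)$. These functions have disjoint supports. Since $\lambda\rho^3=1$, Taylor's formula gives
$$\int e^{i\lambda\Phi}a_j=\rho^n\int e^{i\lambda\rho^2H_\Phi(p_j)v\cdot v/2}\,b_j(v)\,dv,$$
where $b_j$ is supported in $|v|\le2$ and $\|b_j\|_{C^{n+1}}\lesssim1$. By Parseval's formula this is
$$\lesssim\rho^n(\lambda\rho^2)^{-n/2}L^{-1/2}\|\widehat{b_j}\|_{1}\lesssim L^{-1/2}\lambda^{-n/2}.$$
So the $a_j$ together contribute $O(L^{-1/2-n\eps}\lambda^{-n/2})$.

The remainder $u=a-\sum a_j$ satisfies $|\partial^\alpha u|\lesssim\rho^{-|\alpha|}$, and $|\nabla\Phi|\gtrsim L\rho$ on its support. We use the nonstationary phase estimate \cite[Theorem 7.7.1]{Ho}, namely
$$\Big|\int e^{i\lambda\Phi}u\Big|\le C\lambda^{-k}\sum_{|\alpha|\le k}\sup|\partial^\alpha u|\,|\nabla\Phi|^{|\alpha|-2k},$$
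where $C$ is uniform for $\Phi$ in a bounded subset of $C^{k+1}$. With $k=3n$ it gives the bound $O((\lambda L^2\rho^2)^{-3n})$. This is $O(\lambda^{-n/2})$, because $\lambda L^2\rho^2\ge\lambda^{1/6}$. \qed

\subsection{Proof of \ref{polyex} and of the lower bound in \ref{main}}

We need two formulas. First, if $H_G$ is invertible and $F'\neq0$, then $H_{F\circ G}=F'H_G+F''\,\nabla G\,\nabla G^{T}$, and hence
\begin{equation}\label{comp}
\det H_{F\circ G}=F'(G)^n\,\det H_G\,\Big(1+\frac{F''(G)}{F'(G)}\,H_G^{-1}\nabla G\cdot\nabla G\Big).
\end{equation}
Second, for $b\in C_c^1(\R)$ and $\sigma>0$, one integration by parts gives
\begin{equation}\label{airy}
\begin{aligned}
\int e^{i(u^3/3+u)}b(\sigma u)\,du&=i\int e^{i(u^3/3+u)}\frac{d}{du}\Big(\frac{b(\sigma u)}{1+u^2}\Big)du\\
&=2\pi\mathrm{Ai}(1)\,b(0)+O(\sigma\|b'\|_\infty).
\end{aligned}
\end{equation}
Here $\mathrm{Ai}$ is the Airy function, and $\mathrm{Ai}(1)>0$.

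On the half-space $x_1>0$ define
$$g(x)=\frac{x_2}{x_1}+\frac{|x''|^2}{2x_1^2},\qquad x''=(x_3,\ldots,x_n).$$
Its gradient is
$$\nabla g=\Big(-\frac{x_2}{x_1^2}-\frac{|x''|^2}{x_1^3},\ \frac1{x_1},\ \frac{x''}{x_1^2}\Big).$$
From this we read off that $\nabla g$ is injective and that $|\det H_g|=x_1^{-2n}$. As $g$ is homogeneous of degree zero, Euler's identity gives $\nabla g\cdot x=0$ and $H_gx=-\nabla g$. Therefore
\begin{equation}\label{null}
H_g^{-1}\nabla g\cdot\nabla g=0 .
\end{equation}
At $e_1=(1,0,\ldots,0)$ we have $g=0$ and $\nabla g=e_2$. Fix $a$ as in \ref{polyex}. In this subsection constants may also depend on $a$, $N$ and $k$.

\medskip
\noindent\emph{The lower bound in \ref{main}.}
For $v\in Q$ and small $\sigma>0$ put
$$G(v)=g(e_1+v/4),\qquad\Phi=G^3/3+\sigma^2G.$$
These phases are bounded in every $C^N(Q)$, so after multiplying $\Phi$ and $a$ by constants we are in the situation of \ref{adm}. By \eqref{comp} and \eqref{null},
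$$|\det H_\Phi|=(G^2+\sigma^2)^n|\det H_G|\gtrsim\sigma^{2n}.$$
Since $\partial_2G\ne0$ on $Q$, the image of the measure $a\,dv$ under $G$ has a density $b\in C_c^\infty(\R)$, and $b(0)>0$. For $\lambda=\sigma^{-3}$ we get from \eqref{airy} that
$$\Big|\int e^{i\lambda\Phi}a\Big|=\sigma\Big|\int e^{i(u^3/3+u)}b(\sigma u)\,du\Big|\approx\sigma .$$
If $\gamma$ is admissible, then $\sigma\lesssim\sigma^{-2n\gamma}\sigma^{3n/2}$ as $\sigma\to0$. That is, $\gamma\ge3/4-1/(2n)$.

It remains to check injectivity. In the variable $x=e_1+v/4$, the gradient of $\Phi$ is
$$(g(x)^2+\sigma^2)\nabla g(x)=\nabla g\Big(\frac{x}{g(x)^2+\sigma^2}\Big).$$
If two points have the same gradient they are therefore proportional. Then $g$ has the same value at both, and so they coincide. \qed

\medskip
\noindent\emph{Proof of \ref{polyex}.}
Let $g_k$ be the Taylor polynomial of $g$ at $e_1$ of degree $k$. For small $\eta>0$ put
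$$G(v)=\eta^{-1}g_k(e_1+\eta v),\qquad\sigma=\eta^{k-3},\qquad F(s)=\frac{s^3}{3\sigma^2}+s.$$
On $e_1+\eta Q$ the functions $g$ and $g_k$ differ by $O(\eta^{k-1})$ in $C^2$. Hence on $Q$ we have $|\det H_G|\approx\eta^n$ and, by \eqref{null}, $H_G^{-1}\nabla G\cdot\nabla G=O(\eta^{k-2})$. Since $F'\ge1$ and $|F''/F'|\le1/\sigma$, formula \eqref{comp} gives $|\det H_{F\circ G}|\gtrsim\eta^n$. So for a suitable constant $C$ the polynomial $P=C\eta^{-1}F\circ G$, of degree at most $3k$, has $|\det H_P|\ge1$ on $Q$.

Given a large $\lambda$, choose $\eta$ so that $\lambda=\eta/(C\sigma)=C^{-1}\eta^{4-k}$. Then $\lambda P=u^3/3+u$ with $u=G/\sigma$. As $\eta\to0$, the function $G$ tends to $v_2$ in $C^\infty(Q)$. So the density $b$ of the image of $a\,dv$ under $G$ satisfies $b(0)\approx1$ and $\|b'\|_\infty\lesssim1$. By \eqref{airy} the integral has absolute value $\approx\sigma\approx\lambda^{-(k-3)/(k-4)}$. \qed

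\section{Proof of the level set theorem}

We prove two lemmas and then deduce \ref{level}. Of the preceding section only 3.1 is used.

\subsection{Logarithmic derivatives}

\begin{lem}\label{logder}
Let $f$ be a function of bounded complexity on $U\subset[-2,2]^m$, where $m\le n$. Then for $T>0$ the set where $|\nabla f|>T|f|$ has measure $O(1/T)$.
\end{lem}

\begin{proof}
By Fubini's theorem we may take $m=1$. Up to finitely many points, the set in question is a union of $O(1)$ intervals, on each of which $f$ is $C^1$, does not vanish, and satisfies a nontrivial polynomial equation $\sum_ja_j(t)f(t)^j=0$ of degree $O(1)$. Let one of these intervals have length $\ell$. It contains an interval $I$ with $|I|\approx\ell$ whose distance from every complex root of every nonzero $a_j$ is at least $|I|$. On $I$ each nonzero $|a_j|$ varies by at most a bounded factor.

At each point of $I$ the two largest terms of the equation are comparable. Hence $\log|f|$ stays within $O(1)$ of a set of $O(1)$ numbers. Being continuous, it has oscillation $O(1)$ on $I$. But its derivative exceeds $T$ in absolute value, so $T\ell\lesssim1$.
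\end{proof}

\subsection{The Hessian determinant along a graph}

Write $x=(z,t)$ with $z\in\R^{n-1}$. Let $P$ be a polynomial of degree at most $D$. Let $U\subset[-2,2]^{n-1}$ and $h:U\to[-2,2]$ have bounded complexity. Put
$$\xi(z)=\nabla P(z,h(z)),\qquad A_{ij}=\partial_i\xi_j+\partial_jh\,\partial_i\xi_n\quad(1\le i,j\le n-1).$$

\begin{lem}\label{graph}
Suppose that $|U|\gtrsim s>0$ and that $|\xi|\lesssim1$ and $|\nabla h|\lesssim1$ on $U$. Then there is a subset of $U$, of bounded complexity and of measure $\gtrsim s$, on which
$$|\det A|\lesssim s^{-1},\qquad|\det H_P|\lesssim|\partial_t^2P|\,|\det A|+s^{-2},$$
where the derivatives of $P$ are evaluated at $(z,h(z))$.
\end{lem}

\begin{proof}
The vectors $V_i=e_i+\partial_ih\,e_n$, for $i<n$, satisfy $H_PV_i=\partial_i\xi$. Together with $e_n$ they form a basis of determinant $1$. In this basis the bilinear form $H_P$ has the matrix
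$$\begin{pmatrix}A&\nabla\xi_n\\ \nabla\xi_n^{T}&\partial_t^2P\end{pmatrix}.$$
Let $\mathcal M$ be the sum of the absolute values of the maximal minors of $D\xi$. The first $n-1$ rows of our matrix are obtained by multiplying the transpose of $D\xi$ by a matrix with bounded entries. So their maximal minors, among them $\det A$, are $O(\mathcal M)$. Expansion along the last row now gives
$$\det H_P=\partial_t^2P\,\det A+O(|\nabla\xi_n|\,\mathcal M).$$
By \ref{minors}, both $\mathcal M$ and $|\nabla\xi_n|$ have integral $O(1)$ over $U$. Hence both are $O(1/s)$ on at least half of $U$.
\end{proof}

\subsection{Proof of \ref{level}}

By summing a geometric series, it is enough to treat the part of the level set where $M/2<|\nabla P|\le M$. On replacing $P$ by $(P-c)/M$ and $\Delta$ by $\Delta/M^n$, we may take $c=0$ and $M=1$. By symmetry we need only consider
$$S=\{x\in Q:P=0,\ \tfrac12<|\nabla P|\le1,\ |\partial_tP|=\max_i|\partial_iP|\}.$$
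Let $U$ be the projection of $S$ to the $z$-space, and let $s=|U|$. A line in the $t$-direction meets $S$ in at most $D$ points, and $S$ has bounded slope. So the area of $S$ is $O(s)$. We may assume that $s>0$, and we must show that
\begin{equation}\label{goal}
\Delta\lesssim s^{-2}.
\end{equation}
Call a subset of $U$ \emph{large} if it has bounded complexity and measure $\gtrsim s$.

Choose a function $t_0$ of bounded complexity on $U$ with $(z,t_0(z))\in S$. Then $|\nabla t_0|\lesssim1$. For $z\in U$ consider the polynomial $p(t)=\partial_tP(z,t)$, and the three conditions
\begin{equation}\label{stop}
p'(t)=0,\qquad p(t)=0,\qquad|t|=2.
\end{equation}
If one of them holds at $t_0(z)$, put $t_1(z)=t_0(z)$. Otherwise, move from $t_0(z)$ in the direction in which $|p|$ decreases, and let $t_1(z)$ be the first point at which one of them holds. The function $t_1$ has bounded complexity. Put
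$$\tau=|t_1-t_0|,\qquad f(z)=P(z,t_1(z)).$$
Between $t_0$ and $t_1$ we have $|p|\le1$. Integrating $p$, and applying Markov's inequality for the derivative of a polynomial, we obtain
\begin{equation}\label{markov}
|f|\le\tau,\qquad\tau\,|\partial_t^2P(z,t_j(z))|\lesssim1\quad(j=0,1).
\end{equation}

Suppose first that $\tau>s$ on at least half of $U$. Apply \ref{graph} on that set with $h=t_0$. By \eqref{markov} we have $|\partial_t^2P|\lesssim1/s$ there, and \eqref{goal} follows.

Otherwise $\tau\le s$ on a large set. By \ref{minors}, the integral of $|\nabla f|+|\nabla(t_1-t_0)|$ over this set is $O(s)$. So $|\nabla f|\lesssim1$ and $|\nabla t_1|\lesssim1$ on a large set. Take $h=t_1$ in 4.2. Then $|\xi_n|\le1$, and
\begin{equation}\label{xi}
\xi_i=\partial_if-\xi_n\,\partial_it_1\qquad(i<n),
\end{equation}
so $|\xi|\lesssim1$. By \ref{graph}, on a large set
\begin{equation}\label{left}
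\Delta\lesssim|\partial_t^2P(z,t_1(z))|\,|\det A|+s^{-2}.
\end{equation}
We may shrink this set to a large open set $U'$ throughout which the same one of the conditions \eqref{stop} holds at $t_1$. If it is the first condition, \eqref{goal} follows at once.

If it is the second or the third, then $\xi_n=0$ or $\nabla t_1=0$ identically on $U'$. In either case \eqref{xi} and the definition of $A$ give $A=H_f$. We claim that on a large subset of $U'$
\begin{equation}\label{claim}
|\det H_f|\lesssim|f|/s^2 .
\end{equation}
By \ref{logder}, with $T$ a sufficiently large multiple of $1/s$, we have $|\nabla f|\lesssim|f|/s$ on a large subset. So it suffices to show that $|\det H_f|\lesssim|\nabla f|/s$ on a large subset of that. If $n=2$, this is \ref{logder} applied to $f'$. Let $n\ge3$. The function $1/|\zeta|$ is then locally integrable on $\R^{n-1}$, and $|\nabla f|\lesssim1$ on $U'$. So \eqref{area} gives
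$$\int_{U'\cap\{\nabla f\ne0\}}\frac{|\det H_f|}{|\nabla f|}\lesssim1 .$$
Also $H_f=0$ almost everywhere on the set where $\nabla f=0$. Chebyshev's inequality completes the proof of \eqref{claim}.

By \eqref{markov} we have $|f|\,|\partial_t^2P(z,t_1(z))|\lesssim1$. Thus \eqref{left} and \eqref{claim} give \eqref{goal}. \qed

\section{Proof of the polynomial stationary phase theorem}

We now prove \ref{psp}. From section 3 we use only 3.1 and the consequence \eqref{shell} of \ref{level}.

We may assume that $\|a\|_{C^{3n}}\le1$. All derivatives of $P$ are $O(\Lambda)$ on $Q$, so $\Delta\lesssim\Lambda^n$. Hence errors of size $O(\Lambda^{-n/2})$ are harmless, and we may assume that $\Lambda$ is large. Put
$$K=\Lambda^{\eps},\qquad\rho=\Lambda^{-1/3},\qquad r=\rho/K .$$
As $\eps$ is arbitrary, it is enough to prove the theorem with $K^{C}$ in place of $\Lambda^\eps$, where $C$ depends only on $n$.

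\subsection{Gaussian averaging}

For $x\in Q_1:=[-3/2,3/2]^n$ define
$$b=r\nabla P(x),\qquad B=r^2H_P(x),\qquad Y_0=-B(1+B^2)^{-1}b,$$
$$q(x)=(1+B^2)^{-1}b\cdot b,\qquad\phi(x)=P(x)+\tfrac12\,b\cdot Y_0 .$$
These are rational functions of $x$, of bounded degree and without real poles. Let $\Omega=\{x\in Q_1:q(x)\le K^2\}$.

\begin{lem}\label{gauss}
There are an integer $l=O(1)$ and functions $w_\alpha$ of bounded complexity on $\Omega$, with $|w_\alpha|\lesssim|\det(1-iB)|^{-1/2}$, such that
$$\int e^{iP}a=\sum_{|\alpha|<2n}\int_\Omega e^{i\phi}\,w_\alpha\,(1+q)^{l}e^{-q/2}\,\partial^\alpha a\,dx+O(\Lambda^{-n/2}).$$
\end{lem}

\begin{proof}
Let $Y$ be a standard Gaussian vector in $\R^n$. By translation invariance,
$$\int e^{iP}a=\int\E\big[a(x+rY)e^{iP(x+rY)}\big]\,dx .$$
The points $x\notin Q_1$ contribute only when $|Y|\ge1/(2r)$, and this is negligible. For $x\in Q_1$ we have
$$P(x+rY)=P(x)+b\cdot Y+\tfrac12BY\cdot Y+R(x,Y),$$
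where $R$ is a real polynomial with coefficients $O(\Lambda r^3)=O(K^{-3})$. Replace $a(x+rY)$ by its Taylor polynomial in $Y$ of degree $2n-1$, at a cost of $O(r^{2n})$. Then replace $e^{iR}$ by $\sum_{j<k}(iR)^j/j!$, where $k=\lceil n/\eps\rceil$, at a cost of $O(K^{-3k})$. The expectation becomes
$$e^{iP(x)}\sum_{|\alpha|<2n}\partial^\alpha a(x)\,\E\big[\pi_\alpha(x,Y)\,e^{i(b\cdot Y+BY\cdot Y/2)}\big],$$
where the $\pi_\alpha$ are polynomials with bounded degrees and coefficients.

With $W=(1-iB)^{-1}$ we have
$$\E\,e^{i(b\cdot Y+BY\cdot Y/2)}=\det(1-iB)^{-1/2}\,e^{-Wb\cdot b/2}.$$
The square root is the product of the principal square roots of the eigenvalues, which is a semialgebraic function of $B$. Inserting a monomial in $Y$ amounts to differentiating in $b$. This multiplies the right side by a polynomial in the entries of $W$ and $Wb$. Now $\|W\|\le1$, $|Wb|^2=q$, and $Wb\cdot b=q-i\,b\cdot Y_0$. So we obtain the stated formula with $Q_1$ in place of $\Omega$. The contribution of $Q_1\setminus\Omega$ is $O(e^{-K^2/4})$.
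\end{proof}

\subsection{Separating the nondegenerate variables}

Put $\theta=K^2\rho^{-2}$. For $x\in\Omega$ write $H=H_P(x)$, and for $J\subset\{1,\ldots,n\}$ let $H_J$ be the corresponding principal submatrix, with $\det H_\emptyset=1$. Let $J(x)$ be the first subset, in some fixed order, that maximizes $\theta^{-|J|}|\det H_J|$. This is a quantitative form of the familiar choice of a coordinate chart on a Lagrangian manifold (see \cite{Ar}).

For a subset $J$ and a power of two $h$ put
$$\Omega_{J,h}=\{x\in\Omega:J(x)=J,\ h\le|\det H_J|<2h\}.$$
These sets have bounded complexity and partition $\Omega$. Only $O(\log\Lambda)$ of them are nonempty, since this requires $1\le h\lesssim\Lambda^{|J|}$. Fix one of them. Put $p=|J|$ and $m=n-p$, and write $x=(y,z)$, where $y\in\R^p$ consists of the coordinates in $J$.

\begin{lem}\label{near}
For each $x=(y,z)\in\Omega_{J,h}$ there is a point $x^*=(y^*,z)\in Q$ such that $|y^*-y|\lesssim\rho$ and
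\begin{equation}\label{star}
\partial_yP(x^*)=0,\qquad|\det\partial_y^2P(x^*)|\approx h,\qquad|\partial_zP(x^*)|\lesssim K^2/\rho,
\end{equation}
and such that $|P(x^*)-\phi(x)|\lesssim K^2$.
\end{lem}

\begin{proof}
Diagonalizing $B$ shows that $|Y_0|^2\le q$. It also shows that $b+BY_0=(1+B^2)^{-1}b$ satisfies $|b+BY_0|^2\le q$. So the point $x_0=x+rY_0$ has $|x_0-x|\le\rho$. Since $\Lambda\rho^3=1$, Taylor's formula gives
\begin{equation}\label{x0}
\begin{aligned}
\nabla P(x_0)&=r^{-1}(b+BY_0)+O(1/\rho)=O(K^2/\rho),\\
P(x_0)-\phi(x)&=\tfrac12(b+BY_0)\cdot Y_0+O(1)=O(K^2).
\end{aligned}
\end{equation}

Let $\mu_j$ be the eigenvalues of $H/\theta$. Every minor of $H/\theta$ is at most $\prod_j(1+\mu_j^2)^{1/2}$ in absolute value, and
$$\prod_j(1+\mu_j^2)^{1/2}=|\det(1+iH/\theta)|=\Big|\sum_{J'}i^{|J'|}\det(H_{J'}/\theta)\Big|\le2^n|\det(H_J/\theta)| .$$
Write $H$ in blocks, with $H_{yy}=H_J$, and let $S=H_{zz}-H_{zy}H_{yy}^{-1}H_{yz}$ be the Schur complement. Each entry of $\theta H_{yy}^{-1}$, of $H_{yy}^{-1}H_{yz}$ and of $S/\theta$ is, up to sign, a minor of $H/\theta$ divided by $\det(H_J/\theta)$. Therefore
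\begin{equation}\label{blocks}
\|H_{yy}^{-1}\|\lesssim1/\theta,\qquad\|H_{yy}^{-1}H_{yz}\|\lesssim1,\qquad\|S\|\lesssim\theta .
\end{equation}

By \eqref{x0} we have $\nabla P(x)=H(x-x_0)+O(K^2/\rho)$. With \eqref{blocks} this gives $|H_{yy}^{-1}\partial_yP(x)|\le C_0\rho$ for a constant $C_0$. On the ball $|y'-y|\le2C_0\rho$, the map
$$y'\mapsto y'-H_{yy}^{-1}\,\partial_yP(y',z)$$
has derivative of norm $O(\Lambda\rho/\theta)=O(K^{-2})$, which is at most $1/2$. So it has a fixed point $y^*$ in this ball, and the first two assertions of \eqref{star} hold. (If $p=0$ we simply take $x^*=x$.)

Put $d=x^*-x_0$, so that $|d|\lesssim\rho$ and $\nabla P(x^*)=Hd+O(K^2/\rho)$. The $y$-component of the left side is zero, so $|(Hd)_y|\lesssim K^2/\rho$. By \eqref{blocks},
$$(Hd)_z=H_{zy}H_{yy}^{-1}(Hd)_y+Sd_z=O(K^2/\rho).$$
This proves the third assertion of \eqref{star}. Finally,
$$P(x^*)-P(x_0)=\nabla P(x_0)\cdot d+\tfrac12Hd\cdot d+O(1)=O(K^2),$$
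and we conclude by \eqref{x0}.
\end{proof}

\subsection{Completion of the proof}

On $\Omega_{J,h}$ we have $|\det(1-iB)|\ge|\det B_J|\ge r^{2p}h$. The factor $(1+q)^le^{-q/2}$ in \ref{gauss} is a superposition, of total mass $O(1)$, of indicator functions of sets $\{q\le s\}$. So by \ref{stat} the contribution of $\Omega_{J,h}$ to the formula in \ref{gauss} is
$$\lesssim r^{-p}h^{-1/2}\sup_c|E_c|,\qquad E_c=\{x\in\Omega_{J,h}:|\phi(x)-c|\le1\}.$$

Fix $c$. Let $Z\subset[-2,2]^m$ be the set of those $z$ for which some $x^*=(y^*,z)\in Q$ satisfies \eqref{star} and $|P(x^*)-c|\lesssim K^2$, with the constants supplied by \ref{near}. It has bounded complexity and contains the projection of $E_c$. For each $z$, the equation $\partial_yP(y,z)=0$ has $O(1)$ nondegenerate solutions, and by \ref{near} the fibre of $E_c$ over $z$ lies within $O(\rho)$ of them. Hence $|E_c|\lesssim\rho^p|Z|$, where a point has measure $1$ if $m=0$.

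Since $\rho/r=K$, $\log\Lambda\lesssim K$ and $\Lambda^n/\Delta\gtrsim1$, it now suffices to prove that
\begin{equation}\label{final}
h^{-1/2}|Z|\lesssim K^{2n}\,\Delta^{-1/2}(\Lambda^n/\Delta)^{e}\quad\text{for some }\ 0\le e\le\frac{n-2}{4n-6}.
\end{equation}

\medskip
\noindent\emph{The case $m=0$.} Here $2h\ge\Delta$, and \eqref{final} holds with $e=0$.

\medskip
\noindent\emph{The case $1\le m\le n-1$.}
Choose $y^*$ as a function of $z\in Z$ of bounded complexity, and put $\psi(z)=P(y^*(z),z)$. Differentiating, and using $\partial_yP(x^*)=0$, we find that almost everywhere on $Z$
$$\nabla\psi=\partial_zP(x^*),\qquad|\det H_\psi|=\frac{|\det H_P(x^*)|}{|\det\partial_y^2P(x^*)|}\gtrsim\Delta':=\frac{\Delta}{h}.$$
So \ref{gress} gives the two bounds
$$|Z|\lesssim K^{2m}\Lambda^{m/3}/\Delta',\qquad|Z|\lesssim K^{2}(\Delta')^{-1/(m+1)}.$$
Put $e=(m-1)/(4m-2)$, which is at most $(n-2)/(4n-6)$. The geometric mean of the two bounds, with weights $3e$ and $1-3e=(m+1)/(4m-2)$, is
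$$|Z|\lesssim K^{2m}\Lambda^{me}(\Delta')^{-1/2-e}.$$
Thus $h^{-1/2}|Z|\lesssim K^{2m}\Delta^{-1/2}(\Lambda^mh/\Delta)^e$. Since $h\lesssim\Lambda^p$, this gives \eqref{final}.

\medskip
\noindent\emph{The case $m=n$.}
Now $h=1$, and on $Z$ we have $|P-c|\lesssim K^2$ and $|\nabla P|\lesssim K^2\Lambda^{1/3}$. By \ref{gress},
$$|Z|\lesssim K^{2n}\Lambda^{n/3}\Delta^{-1}.$$
For a second bound we use the level set theorem. The part of $Z$ where $|\nabla P|\le1$ has measure $O(\min(1,\Delta^{-1}))=O(\Delta^{-1/2})$. The rest is covered by $O(\log\Lambda)$ of the sets in \eqref{shell}, with $\delta\approx K^2$ and $M\lesssim K^2\Lambda^{1/3}$. Hence
$$|Z|\lesssim K^{n+1}\Lambda^{(n-2)/6}\Delta^{-1/2}.$$
Put $e=(n-2)/(4n-4)$, and take the geometric mean of these two bounds with weights $2e$ and $1-2e$. As
$$\frac{2en}{3}+\frac{(1-2e)(n-2)}{6}=ne,$$
the result is \eqref{final}. This finishes the proof of \ref{psp}. \qed

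\end{document}
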